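\documentclass[11pt]{amsart}
\usepackage[margin=1.19in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{conv}{Conventions}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\X}{\mathfrak X}
\newcommand{\sO}{\mathcal O}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\vdim}{vdim}

\title[Weak quantum Lefschetz in all genera]
{A short proof of the weak quantum Lefschetz theorem in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

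\begin{abstract}
Fan and Lee proved that the Gromov--Witten invariants of an ample hypersurface
in a given genus follow from those of the ambient variety and finitely many
invariants of low degree. We give a shorter proof. It uses their master space,
but replaces the analysis of decorated graphs by one gluing formula and the
normal bundle of a single multiple cover.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}
Let $i\colon D\hookrightarrow X$ be a smooth hypersurface in a smooth complex
projective variety, and put $L=\sO(D)$. How much of the Gromov--Witten theory of
$D$ can be read off from that of $X$? In genus zero the answer is the quantum
Lefschetz theorem \cite{Gi1,CG}. It rests on the fact that, for convex $L$, the
virtual class for $D$ is an Euler class times the virtual class for $X$
\cite{KKP}. This fact fails in positive genus.

Much of the later work concerns the quintic threefold. Zinger \cite{Z} settled
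genus one. Maulik and Pandharipande \cite{MP} proposed to use the degeneration
formula. Wu \cite{W} carried this out in genus two and three, and conjectured
that it works in degree $d$ whenever $5d>2g-2$. Mixed spin $P$-fields
\cite{CLLL} and logarithmic gauged linear sigma models \cite{CJR} reach higher
genus through new moduli spaces.

Fan and Lee \cite{FL1} treated every ample hypersurface, by virtual localization
on a blow-up of $X\times\Pp^1$. In \cite{FL2} they restated their argument in
Givental's quantization formalism. We know of no simpler proof of their theorem
than these two, and our purpose is to give one.

\subsection{The weak quantum Lefschetz theorem}

\begin{conv}
Cohomology has rational coefficients, and invariants may have descendants.
The first two conventions below are those of \cite{FL1}.
\begin{enumerate}
\item All insertions in invariants of $D$ are \emph{ambient}, that is,
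restricted from $X$.
\item Curve classes are recorded in $H_2(X,\Z)$, so $\bM_{g,n}(D,\beta)$ includes
all classes on $D$ with image $\beta$. Nothing is lost if $D$ is ample and
$\dim D\ge3$. We write $\beta'\le\beta$ if $\beta-\beta'$ is effective or zero.
\item An invariant is \emph{expressed} in terms of others if it is a polynomial
in them, with coefficients given by a finite procedure from classical data. These
data are the ring $H^*(X)$ with its integral, the classes $D$ and $c(T_X)$, and
the effective curve classes.
\end{enumerate}
\end{conv}

\begin{thm}[Fan--Lee]\label{t:main}
Suppose that $D$ is ample.
\begin{enumerate}
\item[(a)] Fix $g_0$. There is a finite set of invariants of $D$, each of some
genus $g\le g_0$ and class $\beta$ with
\begin{equation}\label{e:bound}
(\beta,D)\le 2g-2,
\end{equation}
such that every invariant of $D$ of genus $g_0$ is expressed in terms of this set
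and the invariants of $X$.
\item[(b)] If $D$ is a Calabi--Yau threefold, every invariant of $D$ of genus $g$
and class $\beta$ is expressed in terms of the invariants of $X$ and the finitely
many numbers
\[
\langle\,\rangle^D_{g',0,\beta'},\qquad
g'\le g,\quad \beta'\le\beta,\quad (\beta',D)\le 2g'-2.
\]
If $(\beta,D)>2g-2$, only classes $\beta'<\beta$ occur.
\item[(c)] The invariants of the quintic threefold in genus $g\le3$ are
completely determined.
\end{enumerate}
\end{thm}

\begin{rmk}
We keep the starting point of \cite{FL1}: the master space, and the integral on
it that vanishes for dimension reasons. What we simplify is the passage from that
vanishing to the theorem, which is the bulk of their proof.

In \cite{FL1} the fixed loci are indexed by graphs with stable vertices and three
kinds of unstable ones. Edges are grouped into chains and legs, and a formula for
an arbitrary chain is inserted according to three rules. We instead regard each
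moving rational curve as a stable map in its own right, and cut the domain at all
nodes on such curves. Unstable vertices, chains and legs then never arise. The
only local computation is Lemma~\ref{l:cover}, and no quantization is used.

Splitting fixed loci along nodes is a standard device. It underlies
\cite[\S4]{GP} and \cite{Gi2}, and \cite{MM} develops it for general
$\C^*$-actions. Here it also shows at once that localization produces only
ambient insertions. Lemma~\ref{l:untwist} proves the same for the removal of the
twisting, a point left implicit in \cite{FL1}.
\end{rmk}

Besides the usual axioms of Gromov--Witten theory \cite{Be}, the proof of (a) and
(b) uses two published formulas: Grothendieck--Riemann--Roch for the universal
curve \eqref{e:grr}, and virtual localization \eqref{e:loc}. No result of
\cite{FL1,FL2} is assumed.

\section{Statements of results}

\subsection{Twisted invariants}
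Let $Y$ be $X$ or $D$. Write $\bM=\bM_{g,n}(Y,\beta)$, and let
$\pi\colon\bM'=\bM_{g,n+1}(Y,\beta)\to\bM$ be the universal curve. For
$V\in K^0(Y)$ put $V_{g,n,\beta}=R\pi_*\ev_{n+1}^*V$. We write $V^\pm$ for $V$
with $\C^*$ acting by weight $\pm1$, and $\lambda$ for the equivariant parameter.
If $V_{g,n,\beta}$ has rank $\rho$, its equivariant Euler class is
\begin{equation}\label{e:euler}
e(V^\pm_{g,n,\beta})=(\pm\lambda)^{\rho}
\exp\Bigl(-\sum_{k\ge1}\frac{(k-1)!}{(\mp\lambda)^k}\ch_k(V_{g,n,\beta})\Bigr).
\end{equation}
A \emph{twisted invariant} of $Y$ will mean an integral
\[
\int_{[\bM]^{\vir}}\frac{\prod_j\psi_j^{a_j}\ev_j^*\alpha_j}{e(N_{g,n,\beta})}
\in\Q[\lambda^{\pm1}],\qquad \alpha_j\in H^*(X),
\]
where $(Y,N)$ is one of the three pairs
\begin{equation}\label{e:pairs}
(D,\ L^+\oplus\sO^-),\qquad (X,\ (L^{-1})^-),\qquad (X,\ \sO^+).
\end{equation}
In expressions involving twisted invariants we allow coefficients in
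$\Q[\lambda^{\pm1}]$. At the end one may set $\lambda=1$.

Mumford's Grothendieck--Riemann--Roch calculation \cite{Mu,FP}, in the form of
\cite[Appendix~1]{CG}, reads
\begin{equation}\label{e:grr}
\begin{split}
\ch_k(V_{g,n,\beta})\cap[\bM]^{\vir}
=\sum_{r+m=k+1}\frac{B_r}{r!}\Bigl(
&\pi_*\bigl(\psi_{n+1}^r\,\ev_{n+1}^*\ch_m(V)\cap[\bM']^{\vir}\bigr)\\
&-\sum_{j=1}^n\psi_j^{r-1}\,\ev_j^*\ch_m(V)\cap[\bM]^{\vir}\\
&+\frac12\sum_{a+b=r-2}(-1)^a\iota_*
\bigl(\psi_+^a\psi_-^b\,\ev^*\ch_m(V)\cap[\mathcal Z]^{\vir}\bigr)\Bigr).
\end{split}
\end{equation}
Here $t/(e^t-1)=\sum B_rt^r/r!$, and terms with a negative exponent are omitted.
The stack $\iota\colon\mathcal Z\to\bM$ parametrizes stable maps with a chosen
node and an ordering $\pm$ of its branches, and $\ev$ is evaluation at the node.
Its virtual class is the pullback, along the diagonal $\Delta_Y$, of the virtual
class for the maps normalized at that node.

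\begin{lem}\label{l:untwist}
A twisted invariant of $Y$ of genus $g$ and class $\beta$ is expressed in terms
of ordinary invariants of $Y$ of genus $\le g$ and class $\le\beta$. For $Y=D$,
only ambient insertions are needed.
\end{lem}

\begin{proof}
By \eqref{e:euler}, $1/e(N_{g,n,\beta})$ is a polynomial in $\lambda^{\pm1}$ and
the classes $\ch_k(V_{g,n,\beta})$, where on $X$ we take $V=L^{-1}$ or $V=\sO$.
On $D$ we can take $V=L-\sO$. Indeed, \eqref{e:grr} gives Mumford's relation
$\ch_k(\sO_{g,n,\beta})=0$ for even $k>0$. So the combination which occurs in the
exponent is
\[
\ch_k(L_{g,n,\beta})+(-1)^k\ch_k(\sO_{g,n,\beta})
=\ch_k\bigl((L-\sO)_{g,n,\beta}\bigr),\qquad k\ge1.
\]

Consider a descendant integral with several factors $\ch_k(V_{g,n,\beta})$, and
apply \eqref{e:grr} to one of them. The other factors keep their form. Under
$\pi$, the class $V_{g,n,\beta}$ pulls back to $V_{g,n+1,\beta}$, and for $a>0$
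the class $\psi_j^a$ pulls back to $\psi_j^a-\sigma_{j*}\psi_j^{a-1}$, where
$\sigma_j$ is the $j$-th section. Under $\iota$, the class $V_{g,n,\beta}$ pulls
back to the corresponding class for the normalized map, minus $\ev^*V$. We obtain
a sum of products of integrals of the same kind, of genus $\le g$ and class
$\le\beta$, each with fewer such factors. Induction on the number of factors
proves the first assertion.

The new insertions are built from the old ones, from $\ch(V)$, and from the
K\"unneth components of $\Delta_{Y*}\ch_m(V)$. For $Y=D$, the class
$\ch_m(L-\sO)$ is a polynomial in $D$ without constant term. The excess
intersection formula gives $\Delta_{D*}(i^*D)=(i\times i)^*[\Delta_X]$. Hence all
insertions remain ambient.
\end{proof}

\subsection{Quantum Lefschetz}
The following form of the recursion of \cite{FL1} is proved in
Section~\ref{s:loc}. It does not require $D$ to be ample.

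\begin{thm}\label{t:rec}
If $(\beta,D)>2g-2$, every invariant of $D$ of genus $g$ and class $\beta$ is
expressed in terms of twisted invariants of genus $\le g$: those of $X$ of class
$\le\beta$, and those of $D$ of class $<\beta$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Call an invariant of $D$ \emph{initial} if it satisfies \eqref{e:bound}. By
Theorem~\ref{t:rec} and Lemma~\ref{l:untwist}, any other invariant, of genus $g$
and class $\beta$, is expressed in terms of invariants of $X$ and invariants of
$D$ of genus $\le g$ and class $<\beta$. By induction on $(\beta,D)$, the latter
may be taken to be initial.

(a) Since $D$ is ample, only finitely many pairs $(g,\beta)$ with $g\le g_0$
satisfy \eqref{e:bound}, and they all have $g\ge1$. Fix one, and choose a
homogeneous basis of the ambient classes containing $1$. Give the insertion
$\psi^a\alpha$ the weight $2a+\deg\alpha-2$, where $\deg$ is the real degree. A
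nonzero invariant has total weight
\[
2v,\qquad v=(1-g)(\dim D-3)-(\beta,K_X+D).
\]
As in \cite{FL1}, we remove the insertions $1$, $\psi$ and $\alpha\in H^2$ by the
string, dilaton and divisor equations. Each step lowers $n$, and is possible
unless $(g,n,\beta)=(1,1,0)$. All other insertions have positive weight, except
for $\alpha\in H^1$, which has weight $-1$. An invariant with a repeated insertion
from $H^1$ vanishes by skew-symmetry. So the positive weights add up to at most
$2v+b_1(D)$, and finitely many invariants remain.

(b) Here $v=0$. Also $b_1(D)=b_1(X)=0$, since by the Lefschetz theorem $K_X+D$ is
numerically trivial and so $X$ is Fano. The reduction in (a) therefore leaves only
invariants with $n=0$ or with $(g,n,\beta)=(1,1,0)$. The latter are the classical
numbers $-\frac1{24}\int_Dc_2(T_D)\alpha$ and $\frac1{24}\int_Dc_3(T_D)$, where
$c(T_D)=i^*\bigl(c(T_X)/(1+D)\bigr)$.

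(c) For the quintic, $5d\le2g'-2\le4$ forces $d=0$. In degree zero and genus
$g'\ge2$, Faber and Pandharipande \cite{FP} showed that
\[
\langle\,\rangle^D_{g',0,0}
=(-1)^{g'}\,\frac{\chi(D)}2\,
\frac{|B_{2g'}|\,|B_{2g'-2}|}{2g'\,(2g'-2)\,(2g'-2)!},
\qquad \chi(D)=-200 .
\]
The invariants of $\Pp^4$ are sums of Hodge integrals on the spaces $\bM_{g,n}$
\cite{GP}, and these are computed by Faber's algorithm \cite{Fa}.
\end{proof}

\section{Localization on the master space}\label{s:loc}

\subsection{The master space}
Following \cite{FL1}, let $\X$ be the blow-up of $X\times\Pp^1$ along
$D\times\{0\}$. Let $E$ be the exceptional divisor and $p\colon\X\to X$ the
projection. Let $\C^*$ act on $\Pp^1$ with tangent weight $-1$ at $0$. The fixed
locus of $\X$ has three parts:
\begin{itemize}
\item $D_0\cong D$, where $E$ meets the strict transform of $D\times\Pp^1$;
\item $X_0\cong X$, the strict transform of $X\times\{0\}$;
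\item $X_\infty=X\times\{\infty\}$.
\end{itemize}
The two standard charts of the blow-up show that these parts $Z$, with their
normal bundles $N_Z$, are the three pairs \eqref{e:pairs}, in that order.

The fiber of $\X$ over $0$ is $X_0\cup E$. Each fiber of the $\Pp^1$-bundle
$E\to D$ is an orbit closure joining $D_0$ to $X_0$. Its tangent line has
equivariant Chern class $\lambda+D$ at $D_0$, and $-\lambda-D$ at $X_0$. The
bundle $\sO(E)$ has degree $-1$ on these fibers. It restricts to $\sO^-$ on $D_0$
and to $L$ on $X_0$.

Let $M$ be the space of genus $g$, $n$-pointed stable maps to $\X$ whose class has
image $(\beta,0)$ in $X\times\Pp^1$ and degree zero on $E$. The maps in $M$ with
image in $D_0$ form $\bM_{g,n}(D,\beta)$. The formula for the virtual dimension
gives
\begin{equation}\label{e:delta}
\vdim M-\vdim\bM_{g,n}(D,\beta)=\delta,\qquad \delta:=(\beta,D)+2-2g.
\end{equation}
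For an equivariant class $\gamma$, the virtual localization formula \cite{GP} is
\begin{equation}\label{e:loc}
\int_{[M]^{\vir}}\gamma=\sum_F\int_{[F]^{\vir}}\frac{\gamma}{e(N_F)} .
\end{equation}
Here $F$ runs over the components of the fixed locus of $M$. The class
$[F]^{\vir}$ comes from the fixed part of the obstruction theory, and $N_F$ is the
moving part of the virtual tangent bundle. Weights may be fractional. We shall
take
\[
\gamma=\prod_j\psi_j^{a_j}\ev_j^*p^*\alpha_j,\qquad\alpha_j\in H^*(X).
\]

\subsection{Cutting a fixed map}
Let $f\colon C\to\X$ be a fixed point of $M$. It has degree zero over $\Pp^1$, so
it lies over $0$ or over $\infty$. An irreducible component of $C$ that is not
mapped into the fixed locus of $\X$ is mapped onto an orbit closure, hence onto a
fiber of $E$. It is then a copy of $\Pp^1$, mapped by $z\mapsto z^k$, and it has
no special points other than possibly its two \emph{poles}, the points over $D_0$
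and $X_0$. Call such a component a \emph{cover} of degree $k$.

Cut $C$ at every node that lies on a cover, and mark the two branches $x',x''$ of
each cut node $x$. Call the resulting connected curves the \emph{pieces} of $f$.
No special point is lost, so \emph{each piece is itself a stable map}. It is
either a single cover or a map to one of $D_0$, $X_0$, $X_\infty$.

The \emph{type} $\tau$ of $f$ records the pieces and the pairs of markings to be
glued. For a map to a fixed part $Z$, it records $Z$, the genus $g_v$, the class
$\beta_v\in H_2(X,\Z)$ and the markings. For a cover, it records the degree and
the marking, if any, at each pole. Let $F_v$ be the space of pieces with the same
data as $v$, inside the appropriate space $M_v$ of stable maps to $\X$. Let $N_v$
be its virtual normal bundle there.

If $v$ maps to $Z$, the splitting $T_\X|_Z=T_Z\oplus N_Z$ shows that
$F_v=\bM_{g_v,n_v}(Z,\beta_v)$ is open and closed in the fixed locus of $M_v$,
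with its usual virtual class, and that $N_v=(N_Z)_{g_v,n_v,\beta_v}$. So
descendant integrals against $[F_v]^{\vir}/e(N_v)$ are twisted invariants. Covers
are handled by the next lemma.

\begin{lem}\label{l:cover}
Let $v$ be a cover of degree $k$, and put $w=(\lambda+D)/k$. Then $F_v$ is a
$\mu_k$-gerbe over $D$. It is open and closed in the fixed locus of $M_v$, and
$[F_v]^{\vir}=[F_v]$. The tangent lines at the poles over $D_0$ and $X_0$ have
classes $w$ and $-w$. If both poles are marked, then
\[
\frac1{e(N_v)}=\frac{(-1)^k}{(k!)^2\,w^{2k}}\prod_{m=1}^{k-1}(mw-\lambda).
\]
Each unmarked pole multiplies this by the class $\pm w$ of its tangent line.
\end{lem}

\begin{proof}
A cover is determined by its image in $D$, and its automorphism group is $\mu_k$.
The $k$-th power of its tangent line at a pole is the tangent line of the fiber,
which gives the classes $\pm w$.

The bundle $T_\X|_E$ has a filtration with quotients $T_{E/D}$, $T_D$ and
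$\sO(E)$. Pull these back to the cover and take cohomology. The first has only
$H^0$, with classes $mw$ for $|m|\le k$. The second has only $H^0=T_D$. The third
has only $H^1$, with classes $mw-\lambda$ for $0<m<k$, all of nonzero weight. The
summand with $m=0$ in the first cancels the vector field vanishing at both poles.
Each unmarked pole allows one further vector field, whose class is that of the
tangent line at that pole. So the fixed part is $T_D$, with no obstruction, and
the moving part gives the formula.
\end{proof}

\begin{lem}\label{l:glue}
The fixed maps of type $\tau$ contribute to \eqref{e:loc} the term
\begin{equation}\label{e:glue}
\Cont_\tau=\frac1{|\Aut\tau|}\int_{\prod_v[F_v]^{\vir}}
\frac{\gamma}{\prod_ve(N_v)}
\prod_x\frac{(\ev_{x'}\times\ev_{x''})^*\Delta_{Z_x*}\,e(N_{Z_x})}
{-\psi_{x'}-\psi_{x''}},
\end{equation}
where $x$ runs over the cut nodes and $Z_x\in\{D_0,X_0\}$ contains $f(x)$.
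\end{lem}

\begin{proof}
Let $M_\tau\subset\prod M_v$ be the fiber product, over diagonals of $\X$, on
which paired markings have the same image. The normalization sequence
\[
0\to f^*T_\X\to\bigoplus_vf_v^*T_\X\to\bigoplus_xT_{\X,f(x)}\to0
\]
makes the obstruction theory of $M_\tau$ compatible with those of the $M_v$ and
with the diagonals, as in the proof of the splitting axiom \cite{Be}. The gluing
map $M_\tau\to M$ is an open and closed part of the base change of the gluing map
for prestable curves. The latter is unramified, with normal bundle
$\bigoplus_xT_{x'}\otimes T_{x''}$. Hence on $M_\tau$ we have
\begin{equation}\label{e:tangent}
T^{\vir}_M=\sum_vT^{\vir}_{M_v}-\sum_xT_{\X,f(x)}+\sum_xT_{x'}\otimes T_{x''}.
\end{equation}

Restrict to $G=M_\tau\cap\prod F_v$. The tangent weight of a cover is positive
over $D_0$ and negative over $X_0$, and that of any other piece is zero. Every cut
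node lies on a cover, so \emph{each line $T_{x'}\otimes T_{x''}$ has nonzero
weight}. The proper map from $G$ to the fixed locus of $M$ is therefore \'etale,
and it preserves the fixed obstruction theory. Its image is the locus of type
$\tau$, which is $[G/\Aut\tau]$.

The fixed part of $T_\X|_Z$ is $T_Z$. Taking fixed parts in the compatibility
above shows that $[G]^{\vir}$ is the Gysin pullback of $\prod[F_v]^{\vir}$ along
the diagonals of the $Z_x$. The moving part of \eqref{e:tangent} is
$\sum N_v-\sum N_{Z_x}+\sum T_{x'}\otimes T_{x''}$. Together these give
\eqref{e:glue}.
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Theorem~\ref{t:rec}]
Let $I=\langle\psi^{a_1}\alpha_1,\dots,\psi^{a_n}\alpha_n\rangle^D_{g,n,\beta}$.
We may assume that $\gamma$ has complex degree $\vdim\bM_{g,n}(D,\beta)$, since
otherwise $I=0$. By \eqref{e:delta}, the left side of \eqref{e:loc} is an element
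of $\Q[\lambda]$ of degree $-\delta<0$. So it vanishes.

Let $\tau_0$ be the type with a single piece, mapped to $D_0$. As $\gamma$ already
has top degree there, only the leading term of \eqref{e:euler} counts, and
$\Cont_{\tau_0}=(-1)^{1-g}\lambda^{-\delta}I$. Therefore
\begin{equation}\label{e:rec}
I=(-1)^g\lambda^{\delta}\sum_{\tau\ne\tau_0}\Cont_\tau .
\end{equation}
The type over $\infty$ contributes one invariant of $X$ twisted by $\sO^+$. It
remains to check the classes and the insertions for the types $\tau\neq\tau_0$
over $0$.

\emph{Classes.} The pieces have genus $\le g$, and their classes add up to
$\beta$. Since the total degree on $E$ is zero,
\begin{equation}\label{e:balance}
\sum_{\text{covers}}k=\sum_{v\text{ in }X_0}(\beta_v,D).
\end{equation}
This bounds the number and the degrees of the covers. Each cover carries at most
two cut nodes, so the types form a finite list. If $\tau\ne\tau_0$ has a piece in
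$D_0$, then it also has a cover, because the curve is connected. By
\eqref{e:balance}, some piece in $X_0$ then has nonzero class. So every piece in
$D_0$ has class $<\beta$.

\emph{Insertions.} Expand the denominators $-\psi_{x'}-\psi_{x''}$ in
\eqref{e:glue} in powers of $1/\lambda$. At each node over $X_0$, insert the
K\"unneth decomposition of $\Delta_X$. Note that $e(N_{X_0})=-\lambda-D$ and
$e(N_{D_0})=-\lambda(\lambda+D)$ come from $X$. Apart from the diagonals
$\Delta_D$, the integrand is now a finite sum of products over the pieces. In each
term, a piece in $D_0$ or $X_0$ carries $1/e(N_v)$, $\psi$-classes, and classes
from $X$. By Lemma~\ref{l:cover}, a cover carries just a class from $X$, and
integration over its moduli space is $\frac1k\int_D$.

Each node over $D_0$ has a branch on a cover, and that cover has no other point
over $D_0$. Integrating over this cover against $\Delta_D$ simply transfers its
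ambient class to the other branch. This removes all the diagonals $\Delta_D$.

What is left is a sum of products of twisted invariants, with ambient insertions
on $D$, and of classical integrals $\int_Di^*\alpha=\int_XD\alpha$. Thus
\eqref{e:rec} has the required form.
\end{proof}

\subsection{An example}
Let $D$ be a conic in $\Pp^2$, let $\beta$ be the class of a line, and take
$g=n=0$. The conic contains no line, so the other contributions must cancel. The
type over $\infty$ gives zero for dimension reasons. By \eqref{e:balance}, there
are three types over $0$. In each, a line in $X_0$ carries either two covers of
degree one, or one cover of degree two, or a cover of degree one joined to a
second over $D_0$. Set $\lambda=1$ and $u=1+D$. Lemmas~\ref{l:cover}
and~\ref{l:glue} give the contributions
\[
\frac12\Bigl\langle\frac{D}{u+\psi},\frac{D}{u+\psi}\Bigr\rangle,\qquad
\Bigl\langle\frac{D(u-2)}{u^2(u+2\psi)}\Bigr\rangle,\qquad
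\Bigl\langle\frac{D}{2u^2(u+\psi)}\Bigr\rangle,
\]
where the brackets are invariants of $\Pp^2$ twisted by $(L^{-1})^-$.

Let $H$ and $h$ be the hyperplane classes of $\Pp^2$ and its dual. The twisting
class is $-(1+h)$. The one-pointed space is the flag variety, where $D=2H$ and
$\psi=h-2H$. On its fiber square over the dual plane, each $\psi_j$ gains the
class of the diagonal. The three numbers are $-4$, $4$ and $0$, and their sum is
zero.

\end{document}
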